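# Closed billiard trajectories in convex bodies with corners: the acute-angle theorem for convex Hamiltonians, and a table with no closed trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan and Balitskiy proved that an acute convex body in Euclidean $\mathbb R^d$ has a closed billiard trajectory with at most $d+1$ bounces, all at smooth points. We extend this to billiards governed by convex Hamiltonians. We obtain versions, with the same bound $d+1$, on the sphere $S^d$, in smooth strictly convex normed spaces, and in the presence of a constant magnetic field and a convex potential. We also treat symmetric Euclidean bodies with arbitrarily obtuse corners. Finally, we show that some hypothesis on the corners is necessary: in every dimension $d\ge2$ there is a convex body in which every closed billiard trajectory, of any period, hits a corner.

## 1. Introduction

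Let $K\subset\mathbb R^d$, $d\ge 2$, be closed and convex with nonempty interior. Let $N(q)$ be its cone of outer normals at $q$. A *corner* is a point with $\dim N(q)\ge2$. A *generalized* billiard trajectory may reflect in any supporting hyperplane. It is *classical* if none of its bounces is at a corner.

### Previous results

Every convex body has a shortest generalized closed trajectory, with at most $d+1$ bounces. This is due to D. and K. Bezdek [BB]; see [ABKS, AO] for other norms.

Call a corner *acute* if its tangent cone is the orthogonal product of a linear subspace and a cone in which all angles are less than $\pi/2$. Akopyan and Balitskiy [AB, Theorem 1.1] proved that if all corners are acute, there is a classical closed trajectory with at most $d+1$ bounces. Their Theorem 3.3 weakens the hypothesis to:

> **(AB)** At every corner $q$, each ray of $N(q)$ lies in a planar angle of measure $>\pi/2$ contained in $N(q)$.

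To my knowledge this is the best existing criterion for non-smooth bodies in arbitrary dimension. It concerns only Euclidean straight-line motion. For other norms, [AB] proves the conditional statement that a shortest trajectory with exactly $d+1$ bounces is classical.

Related results are the following.

- With a potential, periodic orbits with at most $d+1$ bounces are known for smooth domains [BG, AM].
- Jin and Lu [JL] studied generalized trajectories that close up to an orthogonal map.
- Badt and Ostrover [BO] found a classical closed trajectory in the regular hyperbolic simplex.
- Schwartz [S2] treated triangles with angles up to $100^\circ$. He also showed that the least period of a triangle can be arbitrarily large [S1].
- A 2026 preprint of Forni [F] states that every polygon has a classical closed trajectory. We do not use it.

I know of no earlier example of a convex body without classical closed trajectories.

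### The existence theorem

Let $H:\mathbb R^d\times\mathbb R^d\to\mathbb R$ be convex, not necessarily differentiable. Assume:

- **(H1)** The set $X=\{(q,p):q\in K,\ H(q,p)\le0\}$ is compact, and $H<0$ somewhere on $\operatorname{int}K\times\mathbb R^d$.
- **(H2)** If $H$ is constant on some segment $[z,z+a]$, then $H((q,p)+a)-H(q,p)$ depends only on $q$.

Condition (H2) holds if $H$ is strictly convex. It also holds if $H=\varphi(p-Sq)+U(q)$ with $\varphi$ strictly convex, $S$ linear and $U$ convex, since then $a$ must have the form $(b,Sb)$.

Let $g\in O(d)$ satisfy $gK=K$ and $H(gq,gp)=H(q,p)$. The choice $g=\mathrm{id}$ is always available. Put $V=\ker(g-\mathrm{id})$.

A *$g$-periodic orbit* is a curve $z=(q,p):\mathbb R\to X\cap\{H=0\}$ with $z(t+\tau)=gz(t)$ for some $\tau>0$. It is required to be Lipschitz apart from finitely many jumps per period, and to satisfy:

- between jumps, Hamilton's equations $(-\dot p,\dot q)\in\partial H(z)$ almost everywhere;
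- at a jump, or *bounce*, $q$ is continuous and the *impulse* $w=p^--p^+$ lies in $N(q)\setminus\{0\}$.

**Definition.** A triple $(q,p^-,p^+)$ with $H(q,p^\pm)=0$ and $w=p^--p^+\in N(q)\setminus\{0\}$ is *blunt* if

- **(B1)** $H(q,p^-+u)\ge0$ and $H(q,p^+-u)\ge0$ for all $u\in N(q)$;
- **(B2)** $H(q,p^--u)\le0$ whenever $u\in N(q)$ and $w-u\in N(q)$.

A corner is *$H$-sharp* if it carries no blunt triple.

**Theorem 1.** *Under (H1) and (H2) there is a $g$-periodic orbit with at most $\dim V+1$ bounces per period, all of them blunt. In particular, if every corner is $H$-sharp, there is a classical periodic orbit with at most $d+1$ bounces.*

Call $w\in N(q)\setminus\{0\}$ a *blunt normal* if $\langle w,u\rangle\ge0$ for all $u\in N(q)$, and $\langle u,v\rangle\ge0$ whenever $w=u+v$ with $u,v\in N(q)$. Condition (AB) says exactly that no corner has a blunt normal (Lemma 3).

**Corollary.**

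**(a) The sphere.** *Let $K\subset S^d$ be a convex body contained in an open hemisphere. If its corners are acute, or satisfy (AB), it has a classical closed billiard trajectory with at most $d+1$ bounces.*

**(b) Force fields.** *Let $K\subset\mathbb R^d$ be a convex body that is acute or satisfies (AB). Let $\Omega$ be a skew-symmetric matrix, $U$ a convex $C^1$ function on $\mathbb R^d$, and $E>\min_KU$. Then $\ddot q=\Omega\dot q-\nabla U(q)$, with elastic reflections, has a classical periodic orbit of energy $E$ with at most $d+1$ bounces (possibly none).*

**(c) Norms.** *Let $T$ be a smooth strictly convex body with $0$ in its interior, and let $\gamma_T$ be its gauge. Measure lengths by the support function of $T$. If every corner of the convex body $K$ is sharp for $H=\gamma_T(p)^2-1$, then $K$ has a classical closed Minkowski billiard trajectory with at most $d+1$ bounces.*

**(d) Euclidean bodies with obtuse corners.** *Let the convex body $K$ be invariant under $g\in O(d)$ of order $k$, with $\dim V=1$. If no corner has a blunt normal orthogonal to $V$, then $K$ has a classical closed trajectory with at most $2k$ bounces.*

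Part (b) with $\Omega=0$ and $U=0$ recovers the existence statements of Theorems 1.1 and 3.3 of [AB]. For Euclidean straight-line motion in a body without symmetry, our corner condition is the same as theirs. The additional existence results are for the other geometries and Hamiltonians, and for the bodies in (d).

### The hypothesis cannot be removed

**Theorem 2.** *For every $d\ge2$ there are convex bodies in $\mathbb R^d$, arbitrarily close to the unit ball, with no classical closed billiard trajectory. Moreover, for every $m$ there are convex polytopes, arbitrarily close to the unit ball, with no classical closed trajectory having at most $m$ bounces.*

Thus the theorem of [AB] is false for general convex bodies, even with no bound on the number of bounces. Likewise, the statement of [F] does not extend from polygons to planar convex bodies.

**Methods.** Theorem 1 uses Clarke's dual action principle [C], in the twisted form of [JL]. The rearrangement of minimizers is in the spirit of Haim-Kislev [HK], and splitting a bounce in two is the idea of [AB]. Lemma 4 adapts the genericity arguments of Petkov and Stoyanov [PS] to tables with corners.

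## 2. Proof of Theorem 1

A *loop* is a Lipschitz curve $z=(q,p):[0,1]\to\mathbb R^{2d}$ with $z(1)=gz(0)$. Write $Dz=(-\dot p,\dot q)$, let $h$ be the support function of $X$, and put

$$A(z)=\tfrac12\int\langle z,Dz\rangle=-\int\langle q,\dot p\rangle,\qquad I(z)=\int h(Dz).$$

Both functionals are independent of the parametrization. Let $W=V\times V$. Since $\int Dz\perp W$, both are invariant under translation by $W$. We regard an orbit as a loop by filling in its jumps with straight segments.

Averaging over the closure of the group generated by $g$ gives $z_0\in W\cap\operatorname{int}X$ with $H(z_0)<0$. Let $X$ contain the ball of radius $\rho>0$ about $z_0$. Then $I(z)\ge\rho\operatorname{length}(z)$.

Since $g-\mathrm{id}$ is invertible on $W^\perp$, each loop has a $W$-translate bounded by a constant times its length. Loops with $A>0$ exist. By Arzelà–Ascoli and lower semicontinuity of $I$, the number

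$$c=\min_{A(z)>0}\frac{I(z)^2}{4A(z)}>0$$

is attained. After a dilation, a minimizing loop satisfies $I=2A=2c$. We call such a loop a *minimizer*.

**Lemma 1.** *Every minimizer has a $W$-translate in $X$. A minimizer in $X$ satisfies $\langle z,Dz\rangle=h(Dz)$ almost everywhere.*

*Proof.* For any loop $\zeta$ and small $\varepsilon>0$,

$$(2c+\varepsilon I(\zeta))^2\ge I(z+\varepsilon\zeta)^2\ge4cA(z+\varepsilon\zeta).$$

The first-order terms give $I(\zeta)\ge\int\langle z,D\zeta\rangle$.

Take distinct times $t_1,\dots,t_n$ and vectors $v_i$ with $\sum v_i\perp W$. There is a loop $\zeta$ with $D\zeta=v_i/s$ on an interval of length $s$ at $t_i$, and $D\zeta=0$ elsewhere. Letting $s\to0$ gives

$$\sum_i\big(h(v_i)-\langle z(t_i),v_i\rangle\big)\ge0.$$

Hence the compact convex set $\prod_i(X-z(t_i))$ cannot be strictly separated from the subspace $\{(a,\dots,a):a\in W\}$, and so meets it. By compactness, a single $a\in W$ satisfies $z(t)+a\in X$ for all $t$.

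If $z$ lies in $X$, then $\langle z,Dz\rangle\le h(Dz)$, and both sides have integral $2c$. ∎

Let $z$ be a minimizer in $X$. By Lemma 1, $Dz$ is normal to $X$ at $z$. The formula for normal cones [R, §23] and a measurable selection give

$$Dz=\alpha\xi+(\nu,0),\qquad \alpha\ge0,\quad \alpha H(z)=0,\quad \xi\in\partial H(z),\quad \nu\in N(q).\tag{1}$$

The functions $\alpha$ and $\nu$ are bounded, because $\langle z-z_0,Dz\rangle\ge\alpha|H(z_0)|+\rho|\nu|$.

Let $\Pi$ be the orthogonal projection onto $V$. Define the *moment*

$$M(q,u)=(\Pi u,\langle q,u\rangle)\in V\times\mathbb R.$$

**Lemma 2 (exchange of impulses).** *Let $t_1\le\dots\le t_m$ and $u_i\in N(q(t_i))$ satisfy*

$$\sum_iM(q(t_i),u_i)=\int M(q,\nu)\,dt.$$

*Delete the term $\nu$ in (1), and insert at each $t_i$, in order, a straight segment along which $p$ decreases by $u_i$. With a suitable initial point, the resulting curve $\tilde z$ is a minimizer in $X$, and $\tilde q-q$ is a constant vector of $V$. Moreover $u_i\in N(\tilde q(t_i))$, and almost everywhere on $\{\alpha>0\}$ we have $H(\tilde z)=0$ and $\xi\in\partial H(\tilde z)$.*

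*Proof.* Keep $q$ unchanged at first. The total increment of $p$ changes by a vector in $V^\perp=\operatorname{im}(g-\mathrm{id})$, so the initial momentum can be chosen to give a loop. The action $A=-\int\langle q,dp\rangle$ is unchanged, by the last coordinate of the moment condition.

We have $h(\alpha\xi)=\langle z,\alpha\xi\rangle$ and $h(u_i,0)=\langle q(t_i),u_i\rangle$, so $I$ is also unchanged. The new loop is therefore a minimizer. Translate it into $X$ by Lemma 1.

Lemma 1 now gives $\langle\tilde q(t_i),u_i\rangle=\langle q(t_i),u_i\rangle$, whence $u_i\in N(\tilde q(t_i))$. Where $\alpha>0$ it gives $\langle\tilde z,\xi\rangle=\langle z,\xi\rangle$, so $H(y)\ge\langle\xi,y-\tilde z\rangle$ for all $y$. Since $H(\tilde z)\le0$, the last assertion follows. ∎

**An orbit with few bounces.** The vector $\int M(q,\nu)\,dt$ lies in the convex cone generated by the values of the integrand. By Carathéodory's theorem it is a positive combination of linearly independent values. Apply Lemma 2 to the corresponding impulses.

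Reparametrize by $\int\alpha\,dt$. The total time is positive, since otherwise $q$ would be constant and $A=0$. Add together the impulses that now occur at the same time modulo the period.

The result is a $g$-periodic orbit $z$ of action $c$ which is a minimizer. Neither translation by $V$ nor adding impulses destroys linear independence. So for its bounces $(q_i,w_i)$ in one period,

$$\text{the vectors }M(q_i,w_i)\in V\times\mathbb R\text{ are linearly independent.}\tag{2}$$

In particular there are at most $\dim V+1$ bounces.

**Every bounce satisfies (B1).** Consider a bounce $(q,p^-,p^+)$ at time $t_0$, and let $u\in N(q)$. Then $\langle q(t_0)-q(t_0-s),u\rangle\ge0$.

The subdifferential is upper semicontinuous with compact convex values. Hence the averages of $Dz$ over $(t_0-s,t_0)$ accumulate, as $s\to0$, at some $\xi^-\in\partial H(q,p^-)$. Therefore

$$H(q,p^-+u)\ge\langle\xi^-,(0,u)\rangle\ge0.$$

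The same argument after the bounce gives $H(q,p^+-u)\ge0$.

**Every bounce satisfies (B2).** Let $u,w-u\in N(q)$. Apply Lemma 2 to the orbit $z$, replacing $w$ by $u$ followed by $w-u$, and keeping the other impulses and the initial momentum. Before translation, the new loop has the same arcs between bounces as $z$, and it passes through $(q,p^--u)$. Let $a$ be the vector that translates it into $X$.

At almost every point of these arcs, $H(z)=H(z+a)=0$, and $z$ and $z+a$ have a common subgradient. Hence $H=0$ on $[z,z+a]$. By continuity, $H((q,p^-)+a)=0=H(q,p^-)$. Now (H2) gives

$$H(q,p^--u)=H((q,p^--u)+a)\le0.$$

This proves Theorem 1. ∎

We also need a comparison. Let $z'$ be a $g$-periodic orbit of $H$ in a larger convex set $K'\supset K$. Then $h(Dz')\le\langle z',Dz'\rangle$, so $0<I(z')\le2A(z')$. Hence

$$c\le A(z').\tag{3}$$

## 3. Proof of the Corollary

**Lemma 3.**

1. *Let $(q,p^-,p^+)$ be blunt. Suppose that on $p^-+\operatorname{span}N(q)$ the function $H(q,\cdot)$ has the same sign as $|p-b|-r$, for some $b$ and $r$. Then $p^--p^+$ is a blunt normal.*
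2. *A corner satisfies (AB) if and only if it has no blunt normal.*
3. *An acute corner has no blunt normal.*

*Proof.* Write $N=N(q)$.

(1) Assume $b=0$. Applying (B1) to small multiples of $u\in N$ gives $\langle p^-,u\rangle\ge0\ge\langle p^+,u\rangle$. So $\langle w,u\rangle\ge0$. If $w=u+v$ with $u,v\in N$, then (B2) gives

$$2r^2\ge|p^--u|^2+|p^--v|^2=2r^2-2\langle u,v\rangle.$$

(2) A vector $w$ lies on a side of an obtuse planar angle in $N$ exactly when $\langle w,u\rangle<0$ for some $u\in N$. It lies inside such an angle exactly when $w=u+v$ with $u,v\in N$ and $\langle u,v\rangle<0$.

(3) This follows from [AB, Lemma 3.4]; here is a direct proof. Work in $\operatorname{span}N$, and let $N^*$ be the dual cone there. Acuteness says $N^*\setminus\{0\}\subset\operatorname{int}N$. So a blunt normal $w$ would lie in $\operatorname{int}N$.

Let $w'$ be a point of $\partial N$ nearest to $w$. Then $w'\ne0$, since $N$ is pointed and has dimension at least $2$. The vector $e=w-w'$ is orthogonal to $w'$ and lies in $N^*\setminus\{0\}\subset\operatorname{int}N$. For small $\varepsilon>0$, the two terms of $w=(1+\varepsilon)w'+(e-\varepsilon w')$ lie in $N$ and have negative inner product. This is a contradiction. ∎

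**Proof of (b) and (c).** For (b), take $g=\mathrm{id}$ and $H=\frac12|p+\frac12\Omega q|^2+U(q)-E$, and apply Theorem 1 and Lemma 3. Part (c) is Theorem 1 for the stated $H$, whose orbits are the Minkowski billiard trajectories. ∎

**Proof of (a).** Let $K$ lie in a spherical cap of radius $R<\pi/2$. Choose $\beta\in[0,1)$ with $1+\beta>4R/\pi$. We apply Theorem 1, with $g=\mathrm{id}$, to the cone $\widehat K\subset\mathbb R^{d+1}$ over $K$ and to

$$H(x,p)=|x|^2+|p|^2+2\beta\,|x\wedge p|-1.$$

The function $|x|^2+|p|^2+2|x\wedge p|$ is the square of the sum of the singular values of the matrix $(x\ p)$, so it is convex. Hence $H$ is strictly convex, and (H1) and (H2) hold.

Let $z$ be the resulting orbit and $\tau$ its period. Normals to a cone satisfy $\langle x,w\rangle=0$. So (2) shows that $z$ has at most $d+1$ bounces.

The bounces contribute nothing to the action. Euler's identity gives $\langle z,\xi\rangle=2$ for $\xi\in\partial H(z)$. Hence the action of any periodic orbit of $H$ in a cone equals its period. In particular $\tau=c$.

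Put

$$Z=|x|^2-|p|^2+2i\langle x,p\rangle.$$

A bounce preserves $x$ and $\langle x,p\rangle$. With these fixed, $H$ is strictly increasing in $|p|$. So a bounce preserves $|p|$, and hence $Z$.

Between bounces write $Dz=2z+(\eta_x,\eta_p)\in\partial H(z)$. The quantity $|x\wedge p|$ is invariant under the action of $SL_2(\mathbb R)$ on the pair $(x,p)$. Applying the subgradient inequality along one-parameter subgroups, in both directions, gives

$$\langle\eta_x,p\rangle=\langle\eta_p,x\rangle=0,\qquad\langle\eta_x,x\rangle=\langle\eta_p,p\rangle.$$

With $\dot x=2p+\eta_p$ and $\dot p=-2x-\eta_x$, this yields $\dot Z=-4iZ$. Therefore either $Z\equiv0$ or $\tau\ge\pi/2$.

On $\{Z=0,\ H=0\}$ we have $x\perp p$ and $|x|^2=|p|^2=1/(2+2\beta)$. There $H$ is smooth, and the equations are

$$\dot x=(2+2\beta)p,\qquad\dot p=-(2+2\beta)x.$$

So the orbits with $Z=0$ correspond exactly to generalized spherical billiard trajectories, traversed at angular speed $2+2\beta$.

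A diameter of the cap, traversed back and forth, gives such an orbit in the cone over the cap. By (3),

$$\tau=c\le\frac{4R}{2+2\beta}<\frac\pi2.$$

Hence $Z\equiv0$, and $x/|x|$ is a closed billiard trajectory in $K$. On $x^\perp$ the function $H(x,\cdot)$ has the sign of $|p|-|x|$. By Lemma 3, no bounce is at a corner. ∎

**Proof of (d).** Take $H=\frac12(|p|^2-1)$. The orbit of Theorem 1 has one or two bounces per period, and it closes after $k$ periods.

If there is one bounce, then $\Pi w_1=0$, because $\Pi p$ is periodic. So $w_1$ is a blunt normal orthogonal to $V$, and $q_1$ is not a corner.

If there are two bounces, their moments form a basis of $V\times\mathbb R$, by (2). Suppose $q_1$ is a corner, and pick $v\in N(q_1)$ not parallel to $w_1$. Write $M(q_1,v)=b_1M(q_1,w_1)+b_2M(q_2,w_2)$. For small $\varepsilon>0$, Lemma 2 gives an orbit with impulses

$$(1-\varepsilon b_1)w_1+\varepsilon v,\qquad(1-\varepsilon b_2)w_2,$$

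and with the same gradients $\xi=(0,p)$ between bounces. Its momenta are therefore unchanged, and so are its impulses. This contradicts the choice of $v$. The same argument applies to $q_2$. ∎

**Example.** Let $P\subset\mathbb R^{d-1}$ be a convex body invariant under a finite-order orthogonal map with no nonzero fixed vector. Let $\varphi_\pm$ be invariant concave functions on $P$, positive inside and zero on $\partial P$, with Lipschitz constant $l<1$. Put

$$K=\{(x,y):x\in P,\ -\varphi_-(x)\le y\le\varphi_+(x)\}.$$

At a point with a horizontal unit normal $w$, the vectors $lw\pm e_d$ are also normals, and their inner product is negative. So $w$ is not blunt, and (d) applies. The two graphs may have infinitely many corners, with angles arbitrarily close to $\pi$.

## 4. Proof of Theorem 2

We remove closed trajectories one period at a time. To remove a trajectory, we first flatten the boundary near its vertices and then put a small crease through one vertex. This works when the trajectory is not a local minimum of length, so we must also ensure that no local minimum is ever created.

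### 4.1 Tables and cycles

Let $\mathbb B$ be the closed unit ball, and fix a small $\eta>0$. A *table* is a finite family $F=(F_\sigma)$ of smooth functions on $\mathbb R^d$ such that, on $2\mathbb B$, each $F_\sigma$ has positive definite Hessian and is at $C^1$-distance less than $\eta$ from $\frac12(|x|^2-1)$. Put

$$K_F=\{x\in2\mathbb B:F_\sigma(x)\le0\text{ for all }\sigma\},$$

$$\Sigma_F=\Big\{\Big(x,\tfrac{\nabla F_\sigma(x)}{|\nabla F_\sigma(x)|}\Big):x\in K_F,\ F_\sigma(x)=0\Big\}.$$

For small $\eta$, the body $K_F$ is strictly convex and lies between $(1-2\eta)\mathbb B$ and $(1+2\eta)\mathbb B$. Also $\langle x,n\rangle>\frac12$ on the compact set $\Sigma_F$, and any two normals at one point have positive inner product.

We write $F^k\to F$ for Hausdorff convergence of these finite sets of functions in $C^1(2\mathbb B)$. In that case every neighbourhood of $\Sigma_F$ eventually contains $\Sigma_{F^k}$.

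Let $\Sigma$ be a compact subset of $\{(x,n):|n|=1,\ \langle x,n\rangle\ge\frac12\}$. An *$m$-cycle* in $\Sigma$ consists of pairs $(x_i,n_i)\in\Sigma$ and unit vectors $p_i$, for $i\in\mathbb Z/m$, such that

$$x_{i+1}-x_i=\ell_ip_i,\qquad p_i=p_{i-1}-\lambda_in_i,$$

where $\ell_i\ge0$, $\lambda_i=2\langle p_{i-1},n_i\rangle\ge0$, and $L=\sum\ell_i>0$. Thus $p_i=R_ip_{i-1}$, where $R_i$ is the reflection in $n_i^\perp$. The cycle is *symmetric* if, for some $j$, we have $(x_{j+i},n_{j+i})=(x_{j-i},n_{j-i})$ for all $i$.

Summation by parts gives

$$L=\sum\lambda_i\langle x_i,n_i\rangle\ge\tfrac12\sum\lambda_i.\tag{4}$$

Since $\sum\ell_ip_i=0$, some $p_i$ has $\langle p_0,p_i\rangle\le0$. So $\sum\lambda_i\ge\sqrt2$, and $L$ is bounded away from zero. Consequently the $m$-cycles in $\Sigma$ form a compact set, and so do the symmetric ones. If $\Sigma$ has no cycles of one of these two kinds, then neither does some neighbourhood of $\Sigma$.

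### 4.2 Generic tables

By a *simple trajectory* we mean a classical closed trajectory with distinct vertices $y_1,\dots,y_r$, of one of two kinds: a *polygon* ($r\ge3$) traversed once, or a *path* ($r\ge2$) traversed forward and back.

Let $\mathcal L(y_1,\dots,y_r)$ be its total length, a convex function on $(\mathbb R^d)^r$. Then $\nabla_j\mathcal L=c_jn_j$ with $c_j>0$, where $n_j$ is the normal at $y_j$. Suppose the boundary is smooth near each $y_j$, with tangent space $T_j$ and second fundamental form $\mathrm{II}_j>0$. The Hessian of $\mathcal L$ on $(\partial K_F)^r$ is

$$Q=P-C,\qquad P=D^2\mathcal L|_{\oplus T_j}\ge0,\qquad C=\bigoplus_jc_j\mathrm{II}_j>0.$$

A table is *generic* if:

- **(G1)** exactly one $F_\sigma$ vanishes at each vertex of each cycle in $\Sigma_F$;
- **(G2)** every cycle is an iterate of a simple trajectory, and geometrically distinct simple trajectories have no common vertex;
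- **(G3)** $Q$ is nondegenerate for every simple trajectory.

**Lemma 4.** *Every table can be made generic by an arbitrarily $C^2$-small perturbation.*

*Proof.* We use the multijet transversality theorem [GG, Theorem II.4.13] in the following form. Consider a semialgebraic set of codimension greater than $rd$ in the space of 2-jets at $r$ distinct points of $\mathbb R^d$. Then the multijets of a residual set of smooth maps $(F_\sigma)$ avoid it. There are countably many combinatorial types of cycles and of pairs of cycles, so we may treat one type at a time.

Let $y_1,\dots,y_r$ be the distinct points visited. For each $y_j$ choose one maximal run of consecutive bounces at $y_j$. Number them $1,\dots,s$, with incoming direction $p_0$ and outgoing direction $p_s$. These two directions are determined by the positions $y_1,\dots,y_r$.

Strict convexity gives $\lambda_1>0$, so $\langle p_1,n_1\rangle<0$. Later bounces in the run do not increase $\langle p,n_1\rangle$, because normals at one point have positive inner products. Hence the function $F_\sigma$ used at the first bounce is not used again in the run. Moreover

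$$\lambda_1n_1=p_0-R_2\cdots R_s\,p_s.$$

So $F_\sigma(y_j)=0$, and $\nabla F_\sigma(y_j)$ lies on a ray determined by the positions and by the gradients of the other functions at $y_j$. These are $d$ independent conditions at each point, $rd$ in all. Each of the following three events raises the codimension, and so generically does not occur.

*A second function vanishes at some $y_j$.* Excluding this gives (G1). All runs then have length one.

*Some point $y$ is visited with two different unordered pairs of neighbours, $\{a,b\}\ne\{a',b'\}$.* Here $a=b$ and $a'=b'$ are allowed. The bisectors of the angles $ayb$ and $a'yb'$ must then coincide. This is a nontrivial analytic and semialgebraic condition on the positions. Indeed, some point belongs to only one of the pairs, and moving it moves only one bisector.

Once this is excluded, every vertex has a fixed pair of neighbours, and a cycle turns back only at vertices whose pair is $\{a,a\}$. This gives (G2).

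*$\det Q=0$.* For fixed positions and gradients, this is a nontrivial polynomial condition on the second derivatives. Excluding it gives (G3). ∎

Call a simple trajectory *unstable* if $Q$ has a negative direction. Call a table *good* if it is generic and all its simple trajectories are unstable.

**Lemma 5.** *In a generic table every path is unstable. If a polygon has $Q\ge0$, and $\mathrm{II}\ge\kappa>0$ at its vertices, then it has at most $2/\kappa$ vertices.*

*Proof.* Let $\pi_i$ be the orthogonal projection onto $p_i^\perp$. For displacements $v_i$ of the successive vertices,

$$Q(v)=\sum_i\frac{|\pi_i(v_{i+1}-v_i)|^2}{\ell_i}-\sum_i\lambda_i\mathrm{II}_i(v_i).\tag{5}$$

Choose a unit vector $e_0\perp p_0$ in a plane containing $p_0$ and $n_0$. Define $e_i=R_ie_{i-1}$ for all $i\in\mathbb Z$. Let $b_i\in n_i^\perp$ be the vector with $\pi_ib_i=e_i$. Applying $R_i$ shows that $\pi_{i-1}b_i=e_{i-1}$. Also $|b_0|=2/\lambda_0$.

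For a path, use the displacements $b_i$ from one end to the other. The first sum in (5) vanishes, so $Q$ is negative on this displacement.

For a polygon with $m$ vertices, let $s_i\in(-L/2,L/2]$ be the signed arclength from $x_0$ to $x_i$. Put $v_i=(1-2|s_i|/L)\,b_i$. On every edge $|\pi_i(v_{i+1}-v_i)|\le2\ell_i/L$; on the edge containing the point opposite to $x_0$, this is the triangle inequality. Thus

$$Q(v)\le\frac4L-\frac{4\kappa}{\lambda_0}.$$

So $Q\ge0$ forces $\lambda_0\ge\kappa L$, and likewise at every vertex. By (4), $L\ge m\kappa L/2$. ∎

A generic table that is $C^2$-close to $\frac12(|x|^2-1)$ has $\kappa>\frac23$. So good tables exist.

### 4.3 Removing one class of cycles

**Proposition 6.** *Let $F$ be a good table with no cycles of fewer than $m$ bounces. Let $\mathcal C$ be the class of symmetric $m$-cycles; or, if $F$ has none of those, let it be the class of all $m$-cycles. Then there are good tables $G^k\to F$ with no cycle in $\mathcal C$.*

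*Proof.* By (G2), the cycles of $F$ in $\mathcal C$ are simple trajectories: paths in the first case, polygons in the second. They form a compact set and are isolated in $\mathcal C$ by (G3), so there are finitely many. Call them the *targets*. Their vertex sets are disjoint.

**Step 1: choosing parameters.** For a target put $Q(\theta)=P-(1-\theta)C$. The form $Q(0)$ is nondegenerate with a negative direction, while $Q(1)\ge0$. So there is a first $\theta_*\in(0,1]$ at which $Q(\theta)$ is degenerate.

Take a $C$-orthonormal basis $f_k$ that diagonalizes $P$, with diagonal entries $\mu_k$. Then

$$\operatorname{tr}Q(\theta)^{-1}=\sum_k\frac{|f_k|^2}{\mu_k-1+\theta}\longrightarrow-\infty\qquad\text{as }\theta\uparrow\theta_*.$$

Hence we can choose $t\in[0,\theta_*)$, a *marked* vertex $y_j$, and a unit vector $a\in T_j$ with

$$\langle a,Q(t)^{-1}a\rangle<0.\tag{6}$$

The forms $Q(\theta)$, $0\le\theta\le t$, are nondegenerate and have negative directions. We make these choices for each target.

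**Step 2: flattening.** For small $\delta>0$ choose a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\delta,\infty)$, such that

$$|\rho\chi'(\rho)|\le\delta,\qquad|\rho^2\chi''(\rho)|\le\delta.$$

A slowly varying function of $\log\rho$ will do. At each vertex $y$ of each target, subtract

$$\tfrac t2\,\chi(|x-y|)\,D^2F_\sigma(y)[x-y,x-y]$$

from the function $F_\sigma$ that vanishes at $y$. Call the result $F^\delta$. Near $y$, uniformly in $\delta$,

$$\begin{aligned}\nabla F^\delta_\sigma(y+s)&=\nabla F_\sigma(y)+(1-t\chi(|s|))D^2F_\sigma(y)s+O(\delta|s|+|s|^2),\\ D^2F^\delta_\sigma(y+s)&=(1-t\chi(|s|))D^2F_\sigma(y)+O(\delta+|s|).\end{aligned}\tag{7}$$

Thus $F^\delta$ is a table for small $\delta$, and $F^\delta\to F$. Since $t<1$, its Hessians have a positive lower bound independent of $\delta$. Each target remains a trajectory, now with Hessian $Q(t)$.

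We claim that for small $\delta$ the targets are the only cycles of $F^\delta$ in $\mathcal C$. Otherwise, along a sequence $\delta\to0$, other such cycles converge to a target. Their vertices are $y_i+s_i$, with $s=(s_1,\dots,s_r)\ne0$ and $s\to0$. For paths, this description uses the symmetry of the cycles.

Each $s_i$ lies in $T_i$ up to $o(|s|)$. By (7), the normal at $y_i+s_i$ is

$$n_i+(1-t\chi(|s_i|))\,\mathrm{II}_is_i+o(|s|).$$

We may replace $\chi(|s_i|)$ by $\chi(|s|)$ here, because

$$\big|\chi(|s_i|)-\chi(|s|)\big|\,|s_i|\le\delta|s_i|\log\frac{|s|}{|s_i|}\le\delta|s|.$$

The reflection law says that $\nabla_i\mathcal L$ is parallel to this normal. Its tangential part reads

$$Q\big(t\chi(|s|)\big)s=o(|s|).$$

This is impossible, since the inverses $Q(\theta)^{-1}$ are bounded for $0\le\theta\le t$.

**Step 3: creasing.** Fix a small $\delta$. Let $\psi$ be a smooth function equal to $\langle a,x-y_j\rangle$ near the marked vertex of each target, and to $0$ near the other target vertices. For small $\varepsilon>0$, let $F^{\delta,\varepsilon}$ be the table consisting of all the functions $F^\delta_\sigma\pm\varepsilon\psi$.

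We claim that for small $\varepsilon$ it has no cycle in $\mathcal C$. Otherwise, by Step 2, such cycles converge to a target along a sequence $\varepsilon\to0$. Write their vertices as $y_i+s_i$.

Near the marked vertex the reflection uses $F^\delta_\sigma+\vartheta\varepsilon\psi$, for some sign $\vartheta=\pm1$. If a path visits this vertex twice, symmetry gives the same point and the same normal at both visits. This function vanishes at $y_j+s_j$, while $F^\delta_\sigma-\vartheta\varepsilon\psi\le0$ there. Hence

$$\vartheta\langle a,s_j\rangle\ge0.\tag{8}$$

The normal at that point is

$$n_j+(1-t)\mathrm{II}_js_j+\frac{\vartheta\varepsilon a}{|\nabla F_\sigma(y_j)|}+o(|s|+\varepsilon).$$

At the other vertices the same formula holds without the term containing $a$. With $c'=c_j/|\nabla F_\sigma(y_j)|>0$, the reflection law becomes

$$Q(t)s=\vartheta\varepsilon c'a+o(|s|+\varepsilon).$$

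By (6),

$$\vartheta\langle a,s_j\rangle=\varepsilon c'\langle a,Q(t)^{-1}a\rangle+o(\varepsilon)<0.$$

This contradicts (8).

**Step 4: restoring goodness.** Take $\delta_k\to0$, and take $\varepsilon_k\to0$ small enough for Step 3. By Lemma 4 and §4.1, there are generic tables $G^k$ with no cycle in $\mathcal C$ whose $C^2$-distance from $F^{\delta_k,\varepsilon_k}$ tends to $0$. Then $G^k\to F$, and the second fundamental forms of the $G^k$ have a common lower bound $\kappa>0$.

Suppose that infinitely many $G^k$ are not good. By Lemma 5, each of these has a polygon $\Gamma_k$ with $Q_{\Gamma_k}\ge0$ and at most $2/\kappa$ vertices. A subsequence converges to a cycle of $F$. That cycle is an $l$-fold iterate of a simple trajectory $\gamma$, for some $l\ge1$.

- If $\gamma$ is not a target, it shares no vertex with a target. The functions therefore converge in $C^2$ near its vertices. Put $Q'=Q_\gamma$.
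- If $\gamma$ is a target, then by (7) the second fundamental forms at the vertices of $\Gamma_k$ are at least $(1-t)\mathrm{II}-o(1)$. Put $Q'=Q_\gamma(t)$.

In both cases there is $v$ with $Q'(v)<0$. At each vertex of $\Gamma_k$, project the corresponding component of $v$ onto the tangent space. Call the result $v^k$. By (5),

$$\limsup_kQ_{\Gamma_k}(v^k)\le l\,Q'(v)<0.$$

This is a contradiction, so $G^k$ is good for large $k$. ∎

### 4.4 The limit body

Start from a good table. There are no $1$-cycles. For $m=2,3,\dots$, apply Proposition 6 first to symmetric $m$-cycles and then to all $m$-cycles. Each time, take the new table close enough that its set $\Sigma$ stays in the interior of all previously chosen cycle-free neighbourhoods.

This gives good tables $F^{(m)}$ and compact neighbourhoods $\mathcal U_m$ of $\Sigma_{F^{(m)}}$ such that $\mathcal U_{m+1}\subset\mathcal U_m$, and $\mathcal U_m$ has no cycle with at most $m$ bounces.

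Let $K$ be a Hausdorff limit of a subsequence of the bodies $K_{F^{(k)}}$. It lies between $(1-2\eta)\mathbb B$ and $(1+2\eta)\mathbb B$.

Let $x\in\partial K$ have a unique unit outer normal $n$. Along the subsequence, choose $(x_k,n_k)\in\Sigma_{F^{(k)}}$ with $x_k\to x$. Every limit of the $n_k$ is an outer normal to $K$ at $x$, so $n_k\to n$. Hence $(x,n)\in\mathcal U_m$ for every $m$.

A classical closed trajectory in $K$ with $m$ bounces would thus be an $m$-cycle in $\mathcal U_m$. So $K$ has no classical closed trajectory.

For the statement about polytopes, fix $F=F^{(m)}$. Intersect the supporting half-spaces given by finite subsets of $\Sigma_F$ that become dense in $\Sigma_F$. The resulting polytopes converge to $K_F$. By strict convexity of $K_F$, every limit of pairs (point of a facet, normal of that facet) belongs to $\Sigma_F$. So eventually all these pairs lie in $\mathcal U_m$, and the polytope has no classical closed trajectory with at most $m$ bounces.

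Since $\eta$ can be arbitrarily small, Theorem 2 follows. ∎
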